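\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta_n}
\newcommand{\ii}{{\tt i}}
\newcommand{\iu}{{\tt i}u}
\newcommand{\iv}{{\tt i}v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\begin{document}

\title{Edgeworth expansions of arbitrary order for power variations of diffusion processes}
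\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Edgeworth expansions of every order, in total variation, for the power variation of a diffusion process jointly with the estimator of its conditional variance. The results hold for all powers $p>0$, in any dimension, and for a large class of non-smooth functions of the increments. Podolskij and Yoshida obtained one correction term, in dimension one, for $p\in2\N\cup(13,\infty)$. For the studentized statistic we also remove their H\"ormander type condition. Finally, we show that the global ellipticity assumption can be dropped exactly when $p$ is an even integer. The proofs combine a perturbation of a Feynman--Kac semigroup with a splitting construction.
\end{abstract}

\section{Introduction}

When the limit law is normal, Edgeworth expansions of arbitrary order are available for independent variables (cf. \cite{H}), for weakly dependent variables (cf. \cite{GH}) and for Wiener functionals (cf. \cite{TY}). Statistics built from high frequency observations of a diffusion on a fixed time interval usually have a mixed normal limit instead (see \cite{BGJPS}), and much less is known about them.

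Yoshida \cite{Y13} developed a martingale expansion for mixed normal limits. Podolskij and Yoshida \cite{PY} applied it to the power variation of a scalar diffusion observed at frequency $\De$. Their main theorem gives one correction term for the joint law of the normalized error $Z_n$ and a variance estimator $F_n$, with remainder $o(\De^{1/2})$. It assumes $p\in2\N\cup(13,\infty)$, uniform ellipticity and a H\"ormander type condition. Later work treats pre-averaging \cite{PVY1}, the Euler scheme \cite{PVY2}, Skorohod integrals \cite{NY}, anticipative weights \cite{Y23} and fractional equations \cite{Ya}. All these expansions stop after the first correction. Expansions for realized volatility in models without leverage were studied in \cite{GM,HV}. We know of no earlier expansion for power variation with leverage that goes beyond the first correction or covers small powers such as $p=1$.

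In this paper we obtain the complete expansion. For every $p>0$ and every $m$, the law of $(Z_n,F_n)$ is approximated by $m$ correction terms with error $O(\De^{(m+1)/2})$ in weighted total variation. The diffusion may be multidimensional, so elliptic stochastic volatility models with leverage are included. The studentized statistic has an expansion of every order without any H\"ormander type condition. For $p\in2\N$ ellipticity is needed only at the starting point, and for every other $p$ we show that this is not enough.

We keep the language of random symbols from \cite{Y13}, but we use the Markov property in place of the martingale embedding. The function of the increments is then never differentiated along the whole path. There are four steps.\\
(i) We expand one transition of the diffusion by integration by parts, following Watanabe \cite{W}. This applies to measurable functions of the increment.\\
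(ii) We expand the characteristic function by constructing approximate solutions of a backward equation, in the spirit of Talay and Tubaro \cite{TT}. Since $F_n$ couples neighbouring increments, we add correctors as in homogenization theory.\\
(iii) We control high frequencies by the splitting technique of Nummelin \cite{Nu}, applied to blocks of five increments. For the joint law one range of frequencies remains. We treat it by conditioning on a grid whose mesh depends on the frequency; conditional estimates of characteristic functions are a central tool in \cite{GH}.\\
(iv) We pass to total variation by interpolation. The use of Doeblin's condition and of regularization for this purpose is familiar from \cite{BC,BCP}.

Section \ref{s2} contains the assumptions and the expansion of the joint law. Section \ref{s3} specializes to power variation and discusses ellipticity. Section \ref{s4} deals with the studentized statistic. The proofs are given in Section \ref{s5}, and two general lemmas are proved in the Appendix.

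\section{Asymptotic expansion of arbitrary order}\label{s2}

We first fix the notation.

\medskip\noindent
(a) We set $\De=1/n$, $\ep=\De^{1/2}$, $t_i=i\De$ and $\ii=\sqrt{-1}$. The letters $K$ and $c$ denote positive constants which do not depend on $n$ and may change from line to line. We write $O(\ep^\infty)$ for a quantity which is $O(\ep^q)$ for all $q$.\\
(b) A function is called \emph{tame} if it is smooth and it and all its derivatives have polynomial growth. The class $C^\infty_{b,1}$ consists of the smooth functions whose derivatives of positive order are bounded.\\
(c) The $\mathbb L^q$-norm is $\|\cdot\|_q$. The standard normal density is $\phi$, and $\zeta$ is a standard normal variable independent of everything else.

\subsection{Setting and assumptions}

Let $X$ be the $\R^d$-valued solution of
\[
dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt,\qquad t\ge0,
\]
where $W$ is a $d$-dimensional Brownian motion and $\sigma,b\in C^\infty_{b,1}$. The initial value $X_0$ is bounded and independent of $W$, and $\cS$ is the support of its law. We write $L$ for the generator and $(\cF_t)$ for the filtration of $(X_0,W)$.

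Let $f:\R^d\to\R$ be an even Borel function of polynomial growth. Denote by $\rho(x)$, $\beta(x)$ and $\kappa(x)$ the mean, the variance and the third central moment of $f(\sigma(x)W_1)$. With $\xi_i=\ep^{-1}(X_{t_i}-X_{t_{i-1}})$ and $f_i=f(\xi_i)$ we define
\[
Z_n=\ep^{-1}\Big(\De\sum_{i=1}^nf_i-\int_0^1\rho(X_s)\,ds\Big),\qquad
F_n=\De\sum_{i=1}^n(f_i^2-f_if_{i+1}),\qquad C=\int_0^1\beta(X_s)\,ds.
\]
Thus $F_n$ is the feasible estimator of the conditional variance $C$ used in \cite[Sections 4--6]{PY}.\footnote{We quote the arXiv version of \cite{PY}. The statement of Theorem 5.2 there refers back to a Riemann sum for $F_n$, but its random symbol is the one computed for the feasible estimator, which is the case we treat.} We use the following conditions.

\begin{description}
\item[(A1)] At least one of the following holds:

(i) $\sigma(x)$ is invertible for all $x$, and $\sigma^{-1}$ has polynomial growth;

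(ii) $f$ is tame, and $\sigma(x)$ is invertible for $x\in\cS$.
\item[(A2)] $f$ is $C^1$ near some point $w_*$ with $\nabla f(w_*)\ne0$.
\item[(A3)] At every point of $\cS$, some derivative of $\beta$ of positive order is not zero.
\end{description}

Conditions (A1) and (A2) are in force unless we say otherwise. They imply that $\rho,\beta,\kappa$ are tame and that $C^{-1}$ has all moments (see Section \ref{s51}). Condition (A2) plays the role of Cram\'er's condition. The H\"ormander type condition (A3) is needed only for the joint law.

\subsection{The random symbols}

A \emph{random symbol} is a polynomial in $(\iu,\iv)$ whose coefficients are real $\cF_1$-measurable variables with moments of all orders. We set
\[
\lambda=\iv-u^2/2,\qquad \varphi_n(u,v)=\E[e^{\iu Z_n+\iv F_n}].
\]

\begin{prop}\label{pweak}
There are random symbols $\varsigma_0=1,\varsigma_1,\varsigma_2,\dots$, with $\varsigma_j(-\iu,\iv)=(-1)^j\varsigma_j(\iu,\iv)$, such that the functions $\psi_j(u,v)=\E[e^{\lambda C}\varsigma_j(\iu,\iv)]$ have the following property. For every $m$ there is $K$ with
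\[
\Big|\varphi_n(u,v)-\sum_{j=0}^m\ep^j\psi_j(u,v)\Big|\le K\ep^{m+1}(1+|u|+|v|)^K
\qquad\text{for all }n,u,v.
\]
\end{prop}

The proof gives a recursion for the $\varsigma_j$. To describe the first symbol, let $\cB$ be the second order differential operator
\begin{equation}\label{defB}
\cB g(x)=\frac{d}{dt}\Big|_{t=0}\E_x\Big[\Big(f\Big(\frac{X_t-x}{\sqrt t}\Big)-\frac1t\int_0^t\rho(X_s)\,ds\Big)g(X_t)\Big]
=\mathsf b_0g+\mathsf b_1\cdot\nabla g+\tfrac12\operatorname{tr}(\mathsf b_2\nabla^2g).
\end{equation}
Its coefficients are tame by Lemma \ref{lone} below. Let $X^{s,x}$ be the solution started from $x$ at time $s$, and put $\Gamma_s(x)=\int_s^1\beta(X^{s,x}_t)\,dt$. Then
\begin{equation}\label{sym1}
\varsigma_1=\iu\,(B_0+\lambda B_1+\lambda^2B_2)+\Big(\frac{(\iu)^3}6+\iu\,\iv\Big)B_3,
\end{equation}
where
\begin{align*}
B_0&=\int_0^1\mathsf b_0(X_s)\,ds,&
B_1&=\int_0^1\big(\mathsf b_1\cdot\nabla\Gamma_s+\tfrac12\operatorname{tr}(\mathsf b_2\nabla^2\Gamma_s)\big)(X_s)\,ds,\\
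B_3&=\int_0^1\kappa(X_s)\,ds,&
B_2&=\frac12\int_0^1\big(\nabla\Gamma_s\cdot\mathsf b_2\nabla\Gamma_s\big)(X_s)\,ds.
\end{align*}

\subsection{The expansion of the law of $(Z_n,F_n)$}

\begin{theo}\label{tjoint}
Assume (A1) and (A2), and let $m\in\N_0$ and $\gamma\ge0$.

(i) Each $\psi_j(\cdot,0)$ is the Fourier transform of a Schwartz function $\bar p_j$ with $\bar p_j(-z)=(-1)^j\bar p_j(z)$. Uniformly over Borel functions with $|h(z)|\le(1+|z|)^\gamma$,
\[
\E[h(Z_n)]=\sum_{j=0}^m\De^{j/2}\int h\,\bar p_j\,dz+O(\De^{(m+1)/2}).
\]

(ii) If (A3) also holds, each $\psi_j$ is the Fourier transform of a Schwartz function $p_j$ on $\R^2$. Uniformly over Borel functions with $|h(z,y)|\le(1+|z|+|y|)^\gamma$,
\begin{equation}\label{joint}
\E[h(Z_n,F_n)]=\sum_{j=0}^m\De^{j/2}\int h\,p_j\,dz\,dy+O(\De^{(m+1)/2}).
\end{equation}
\end{theo}

Equivalently, $p_j$ is determined by $\int hp_j=\E[\varsigma_j(\partial_z,\partial_y)h(\sqrt C\zeta,C)]$ for Schwartz functions $h$. In particular, $p_0$ is the density of $(\sqrt C\zeta,C)$.

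\begin{rem}
The rate is exact. Applying the theorem with $m+1$ shows that, for $\gamma=0$, the supremum of the error in \eqref{joint} equals $\De^{(m+1)/2}\int|p_{m+1}|+O(\De^{(m+2)/2})$.

Condition (A3) cannot simply be omitted from (ii). If $X_0$ is deterministic and $\beta$ is constant near $X_0$, then $C$ has an atom. The limit law then has no density, and \eqref{joint} fails already for $m=0$. We do not claim that (A3) is necessary; the proof uses it only through Lemma \ref{lA}.
\end{rem}

\section{Asymptotic expansion for the power variation}\label{s3}

Let $f(w)=|w^1|^p$, where $w^1$ is the first coordinate, so that $\De\sum f_i$ is the power variation of $X^1$. The other coordinates of $X$ may be unobserved volatility factors. With $m_p=\E|\zeta|^p$ and $\bar\sigma^2=(\sigma\sigma^\top)_{11}$ we have
\[
\rho=m_p\bar\sigma^p,\qquad\beta=(m_{2p}-m_p^2)\bar\sigma^{2p},\qquad
\kappa=(m_{3p}-3m_{2p}m_p+2m_p^3)\bar\sigma^{3p}.
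\]
Condition (A2) holds for all $p>0$, and $f$ is tame for $p\in2\N$. In dimension one Theorem \ref{tjoint} therefore reads as follows.

\begin{cor}\label{cpower}
Let $d=1$, $\sigma,b\in C^\infty_{b,1}$ and $f(w)=|w|^p$ with $p>0$. Assume that $\inf_x|\sigma(x)|>0$, or that $p\in2\N$ and $\sigma$ has no zero in $\cS$. If $\sum_{k\ge1}|\sigma^{(k)}(x)|>0$ for $x\in\cS$, then \eqref{joint} holds for all $m$ and $\gamma$.
\end{cor}

Theorem 5.2 of \cite{PY} corresponds to $m=1$, $p\in2\N\cup(13,\infty)$ and $\inf|\sigma|>0$, with $o(\De^{1/2})$ in place of $O(\De)$. The exceptional role of even integers in Corollary \ref{cpower} is genuine.

\begin{prop}\label{pcounter}
Let $d=1$ and $f(w)=|w|^p$ with $p\in(0,\infty)\setminus2\N$. There are bounded coefficients $\sigma,b\in C^\infty_{b,1}$ with $\sigma(0)\sigma'(0)\ne0$ such that, for $X_0=0$, the expansion of Theorem \ref{tjoint}(i) fails for some $m$, whatever Schwartz functions $\bar p_j$ of the stated parity are used.
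\end{prop}

\begin{proof}
Choose $\sigma$ bounded with $\sigma(0)\sigma'(0)\neq0$ and $\sigma=0$ on $[1,\infty)$. Let $b\equiv4$, and let $\tilde b\in C^\infty_{b,1}$ be bounded, equal to $4$ on $(-\infty,2]$ and larger than $4$ on $(2,\infty)$. The two solutions $X$ and $\tilde X$ agree until the time $\vartheta$ at which they reach $2$. After reaching $1$ both move deterministically to the right, and $\rho$ vanishes along their paths. By bounded convergence,
\[
\ep^{1-p}\big(\E\tilde Z_n-\E Z_n\big)\longrightarrow\E\int_{\vartheta\wedge1}^1\big(\tilde b(\tilde X_s)^p-4^p\big)\,ds.
\]
The limit is positive, because $\E X_1=4$ implies $\PP(\vartheta<1)>0$. If the expansion held in both models, the choice $h(z)=z$ would expand $\E\tilde Z_n-\E Z_n$ to all orders in odd positive powers of $\ep$. This forces $p\in2\N$.
\end{proof}

For $d=1$ and $\sigma(x)\neq0$ the operator \eqref{defB} is explicit (see Section \ref{s56}):
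\begin{equation}\label{Bpower}
\cB g=\rho\Big\{pLg+\frac{p^2}2\sigma\sigma'g'
+\Big[\frac p2\Big(\frac{b^2}{\sigma^2}+b'\Big)+p(p-2)\Big(\frac{b\sigma'}{2\sigma}+\frac{\sigma\sigma''}6+\frac{(3p-2)\sigma'^2}{24}\Big)\Big]g\Big\}.
\end{equation}
A reader comparing this with \cite[Section 5]{PY} should note that the factor $m_{p+2}-m_p$ in the function $g_2$ there should read $m_{p+2}-3m_p$.

\section{Studentization}\label{s4}

Let $T_n=Z_n/\sqrt{F_n}$ if $F_n>0$, and $T_n=0$ otherwise. The next result does not require (A3). It covers random and deterministic $C$, as well as the case in which $C$ has an atom.

\begin{theo}\label{tstud}
Assume (A1) and (A2). There are polynomials $\pi_0=1,\pi_1,\pi_2,\dots$, with $\pi_j(-z)=(-1)^j\pi_j(z)$, such that for every $m$
\[
\sup_{|g|\le1}\Big|\E[g(T_n)]-\sum_{j=0}^m\De^{j/2}\int g(z)\pi_j(z)\phi(z)\,dz\Big|=O(\De^{(m+1)/2}),
\]
where the supremum is over Borel functions. The first polynomial is
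\begin{equation}\label{pi1}
\pi_1(z)=z\,\E\Big[\frac{B_0}{C^{1/2}}-\frac{B_1}{2C^{3/2}}+\frac{3B_2}{4C^{5/2}}\Big]+\Big(\frac z2-\frac{z^3}3\Big)\E\Big[\frac{B_3}{C^{3/2}}\Big].
\end{equation}
\end{theo}

By parity, the usual two-sided confidence interval has a coverage error of order at most $\De$, even in the presence of drift and leverage:
\[
\PP(|T_n|\le z)=\int_{-z}^z(1+\De\pi_2)\phi+O(\De^2)\qquad\text{uniformly in }z\ge0.
\]

\begin{ex}[Classical case]
If $\sigma$ is constant and $b=0$, the $f_i$ are i.i.d.\ and $B_0=B_1=B_2=0$. Then $\pi_1(z)=\kappa\beta^{-3/2}(z/2-z^3/3)$. This is the classical first correction to the density of Student's statistic (cf. \cite{H}).
\end{ex}

\section{Proofs}\label{s5}

\subsection{One transition and moment bounds}\label{s51}

For $\ep\in[-1,1]$ and $x\in\R^d$ let $\eta=\eta^{\ep,x}$ solve
\begin{equation}\label{eta}
\eta_t=\int_0^t\sigma(x+\ep\eta_s)\,dW_s+\ep\int_0^tb(x+\ep\eta_s)\,ds.
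\end{equation}
Put $\xi=\eta_1$ and $J=\int_0^1\rho(x+\ep\eta_s)\,ds$. For $\ep>0$, the process $x+\ep\eta_t$ has the law of $X_{\ep^2t}$ started at $x$. So, for $\ep=\De^{1/2}$, the pair $(\xi,J)$ describes one step of the sequence $(\xi_i,J_i)$, where $J_i=\De^{-1}\int_{t_{i-1}}^{t_i}\rho(X_s)\,ds$. Replacing $W$ by $-W$ shows that
\begin{equation}\label{sym}
\eta^{-\ep,x}\text{ has the law of }-\eta^{\ep,x}.
\end{equation}

\begin{lem}\label{lone}
Let $\Psi$ be a monomial times a power of $f$, and let $l\in\N_0$. Then $(\ep,x)\mapsto\E[\Psi(\xi)J^l]$ is tame on $[-1,1]\times\R^d$.
\end{lem}

\begin{proof}
The derivatives of $\eta$ in $(\ep,x)$ and its Malliavin derivatives solve linear equations. The homogeneous parts have bounded coefficients, and the other terms grow polynomially in $x$ and in derivatives of lower order. Hence $\eta$ is smooth in $(\ep,x)$ with values in every Malliavin--Sobolev space, with norms of polynomial growth in $x$ (cf. \cite[Chapter 4]{K} and \cite[Section 2.2]{N}). Under (A1)(ii) we differentiate under the expectation.

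Assume (A1)(i), and suppose first that $l=0$ or that $\rho$ is known to be tame. Let $Y_t=\partial_x(x+\ep\eta_t)$. Then $D_s\xi=Y_1Y_s^{-1}\sigma(x+\ep\eta_s)$, and $Y^{\pm1}$ have bounded moments. So the inverse of the Malliavin matrix $\Sigma$ of $\xi$ has moments of polynomial growth in $x$, uniformly in $\ep$. For $\Psi\in C_c^\infty$ we use the integration by parts formula
\[
\E[\partial_k\Psi(\xi)R]=\E\Big[\Psi(\xi)\,\delta\Big(R\sum_j(\Sigma^{-1})_{kj}D\xi^j\Big)\Big]
\]
of \cite[Section 2.1]{N}. By iteration, every derivative of $\E[\Psi(\xi)J^l]$ in $(\ep,x)$ has the form $\E[\Psi(\xi)H]$. Here $H$ does not depend on $\Psi$, and $\|H\|_2$ has polynomial growth.

Now approximate the given $\Psi$ almost everywhere by functions in $C_c^\infty$ with a common polynomial bound. Since $\xi$ has a density, the expectations converge. All their derivatives obey common polynomial bounds, so the limit is tame by the Arzel\`a--Ascoli theorem. The case $l=0$, $\ep=0$ shows that $\rho$ is tame, and the general case follows.
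\end{proof}

In particular $\beta$ and $\kappa$ are tame. By \eqref{sym}, the function in Lemma \ref{lone} is even in $\ep$ when $\Psi$ is even.

\begin{lem}\label{lmom}
Let $I$ be a set of $k$ consecutive indices in $\{1,\dots,n\}$ and let $\tau=k\De$. For all $q\ge2$,
\[
\Big\|\ep\sum_{i\in I}(f_i-J_i)\Big\|_q\le K\tau^{1/2},\qquad
\Big\|\sum_{i\in I}\Big(\De f_i(f_i-f_{i+1})-\int_{t_{i-1}}^{t_i}\beta(X_s)\,ds\Big)\Big\|_q\le K\ep\tau^{1/2}.
\]
\end{lem}

\begin{proof}
The variables $f_i-J_i$ are bounded in $\mathbb L^q$. By Lemma \ref{lone} and evenness, their conditional means given $\cF_{t_{i-1}}$ are $O(\De)$ in $\mathbb L^q$. Burkholder's inequality gives the bound $K\ep(\sqrt k+k\De)\le K\tau^{1/2}$.

The summands of the second sum, divided by $\De$, are bounded in $\mathbb L^q$ and $\cF_{t_{i+1}}$-measurable. Their conditional means given $\cF_{t_{i-1}}$ are $O(\ep)$, because $\E[f_{i+1}|\cF_{t_i}]=\rho(X_{t_{i-1}})+O(\ep)$ in $\mathbb L^q$. Treating even and odd $i$ separately gives $K\De(\sqrt k+k\ep)\le K\ep\tau^{1/2}$.
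\end{proof}

Let $\cK_0$ and $\cK$ be the closed neighbourhoods of $\cS$ of radii $r_0$ and $2r_0$. We take $r_0$ so small that $\sigma$ is invertible on $\cK$. By (A2), $f$ is not almost everywhere constant, so $\beta\ge c$ on $\cK$. The exit time $\theta$ of $X$ from $\cK_0$ satisfies
\begin{equation}\label{exit}
\PP(\theta\le s)\le K_qs^q\qquad(0<s\le1,\ q\ge1)
\end{equation}
by the moment bounds for $\sup_{t\le s}|X_t-X_0|$. Since $C\ge c(\theta\wedge1)$, we conclude that for every $q$
\begin{equation}\label{moms}
\|Z_n\|_q+\|F_n\|_q+\|C^{-1}\|_q\le K,\qquad\|F_n-C\|_q\le K\ep,\qquad\PP(F_n<C/2)=O(\ep^\infty).
\end{equation}

\subsection{Proof of Proposition \ref{pweak} and of (\ref{sym1})}

In this subsection $O(\ep^M)$ denotes a function bounded by $K\ep^M(1+|x|+|r|+|u|+|v|)^K$, uniformly in the time variable where one is present. The variable $r\in\R$ stores the previous value $f_{i-1}$. Define
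\begin{align*}
\cP_\ep G(x,r)&=\E\big[\exp\{\iu\ep(f(\xi)-J)+\iv\ep^2f(\xi)(f(\xi)-r)\}\,G(x+\ep\xi,f(\xi))\big],\\
G_\ep(x,r)&=\E\big[\exp\{-\iv\ep^2rf(\xi)\}\big].
\end{align*}
The Markov property gives $\varphi_n(u,v)=\E[\cP_\ep^nG_\ep(X_0,0)]$. The exponential has modulus one, so $|\cP_\ep^kG(x,r)|\le\E_x|G(X_{t_k},f_k)|$ for $k\ge1$. Hence
\begin{equation}\label{stab}
\cP_\ep^k\,O(\ep^M)=O(\ep^M)\qquad\text{uniformly in }0\le k\le n.
\end{equation}

\emph{Step 1: classes of functions.} Let $\cT_0$ be the set of polynomials in $(\iu,\iv)$ whose coefficients are real tame functions of $x$. Let $P_tg(x)=\E_x[e^{\lambda\int_0^t\beta(X_s)ds}g(X_t)]$, and let $L_\lambda=L+\lambda\beta$, so that $\partial_tP_tg=L_\lambda P_tg$. Denote by $\cU_0$ the real linear span of the functions
\begin{equation}\label{iter}
(t,x)\mapsto\int_{0<s_k<\dots<s_1<t}D_0P_{t-s_1}D_1P_{s_1-s_2}\cdots D_kP_{s_k}g(x)\,ds_1\cdots ds_k,\qquad t\in[0,2].
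\end{equation}
Here $k\ge0$, $g\in\cT_0$, and the $D_i$ are differential operators in $x$ with coefficients in $\cT_0$. For $k=0$ the function is $D_0P_tg$.

The class $\cU_0$ is stable under such operators and under $\partial_t$. For $R\in\cU_0$ it contains the solution $\int_0^tP_{t-s}R(s)\,ds$ of $(\partial_t-L_\lambda)V=R$, $V(0)=0$. At $t=0$ its elements belong to $\cT_0$.

The integrand in \eqref{iter} has the form $\E_x[e^{\lambda\int_0^t\beta(X_s)ds}Q]$, where $Q$ is a polynomial in $(\iu,\iv)$. The coefficients of $Q$ are built from tame functions and derivatives of the stochastic flow, and their moments grow polynomially in $x$. Indeed, this form is preserved by each $D_i$, by differentiation under the expectation, and by each $P_s$, by the flow property. Since $\operatorname{Re}\lambda\le0$ and $\beta\ge0$, every $V\in\cU_0$ is $O(1)$, and
\begin{equation}\label{repr}
\E[V(1,X_0)]=\E[e^{\lambda C}\varsigma(\iu,\iv)]\qquad\text{for some random symbol }\varsigma.
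\end{equation}
We let $\cT$ and $\cU$ be the sets of polynomials in $r$ with coefficients in $\cT_0$ and $\cU_0$.

\emph{Step 2: expansion of $\cP_\ep$.} Let $G$ belong to $\cT$ or $\cU$. Apply Taylor's formula to the exponential and to $G(x+\ep\xi,\cdot)$, and then apply Lemma \ref{lone} to the resulting expectations. For every $M$ this gives
\[
\cP_\ep G=\sum_{j<M}\ep^j\cA_jG+O(\ep^M).
\]
The $\cA_j$ act on the coefficients of $G$ by differential operators, and they preserve $\cT$ and $\cU$. In the same way $G_\ep=1+O(\ep^2)$ has an expansion with coefficients in $\cT$.

Write $\mathsf f=f(\sigma(x)W_1)$. By \eqref{sym}, the expectation of any function of $(f(\xi),J,x+\ep\xi)$ is even in $\ep$. Therefore
\[
\cA_0G=\Pi G:=\E[G(x,\mathsf f)],\qquad\cA_1G=\iu\,\E[(\mathsf f-\rho)G(x,\mathsf f)].
\]
For $g$ independent of $r$ we get $\cA_0g=g$, $\cA_1g=0$, and
\begin{align}
\cA_2g&=Lg-\tfrac{u^2}2\beta g+\iv\,\E[\mathsf f(\mathsf f-r)]g=L_\lambda g+\iv\rho(\rho-r)g,\label{A2}\\
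\cA_3g&=\tfrac{(\iu)^3}6\kappa g+\iu\,\iv\,\E[(\mathsf f-\rho)\mathsf f(\mathsf f-r)]g+\iu\,\cB g.\label{A3}
\end{align}
In particular $\Pi$ is a projection and $\Pi\cA_2g=L_\lambda g$.

\emph{Step 3: approximate solutions.} Put $\mathcal EV(t)=V(t+\ep^2)-\cP_\ep V(t)$ for $t\in[0,1]$. For $V\in\cU$ this has an expansion in powers of $\ep$ with coefficients in $\cU$, and
\[
\mathcal EV=(I-\Pi)V+O(\ep)\quad(V\in\cU),\qquad
\mathcal EV=\ep^2(\partial_t-\cA_2)V+O(\ep^3)\quad(V\in\cU_0).
\]
Given $g\in\cT_0$, start with $U=P_tg+\ep^2(\cA_2-L_\lambda)P_tg$. Since $\Pi(\cA_2-L_\lambda)P_tg=0$, we have $\mathcal EU=O(\ep^3)$.

Suppose that $\mathcal EU=\ep^jR+O(\ep^{j+1})$ with $j\ge3$ and $R\in\cU$. Define $V\in\cU_0$ and $V'\in\cU$ by
\[
(\partial_t-L_\lambda)V=-\Pi R,\quad V(0)=0,\qquad V'=-R-(\partial_t-\cA_2)V.
\]
Then $\Pi V'=0$, and hence $\mathcal E(U+\ep^{j-2}V+\ep^jV')=O(\ep^{j+1})$. After finitely many steps we obtain, for any $M$, a finite sum $U=\sum_j\ep^jU_j$ with $U_j\in\cU$, $U_0=P_tg$ and $\mathcal EU=O(\ep^{M+2})$. Telescoping and \eqref{stab} yield
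\begin{equation}\label{tele}
\cP_\ep^kU(0)=U(k\ep^2)+O(\ep^M),\qquad0\le k\le n.
\end{equation}

\emph{Step 4: arbitrary initial functions.} We claim that for all $M$, all $G\in\cT$ and every fixed $k\ge0$ there are $V_j\in\cU$ with
\[
\cP_\ep^{n-k}G=\sum_{j<M}\ep^jV_j(1)+O(\ep^M).
\]
For $M=0$ this is \eqref{stab}. Assume the claim for all orders below $M$, and take $U$ from Step 3 with $g=\Pi G$. Then
\[
\cP_\ep G=U(0)+\sum_{1\le j<M}\ep^j\big(\cA_jG-U_j(0)\big)+O(\ep^M).
\]
Apply $\cP_\ep^{n-k-1}$. By \eqref{tele}, the first term becomes $U(1-(k+1)\ep^2)+O(\ep^M)$, which we expand at $t=1$. The other terms are covered by the induction hypothesis. This proves the claim.

Applying the claim to the coefficients of $G_\ep$ and using \eqref{repr} gives the expansion of $\varphi_n$. Its coefficients do not depend on $m$, by uniqueness of asymptotic expansions. By \eqref{sym}, $\cP_\ep$ and $G_\ep$ are invariant under $(\ep,u)\mapsto(-\ep,-u)$. So $\cA_j$ has the parity of $j$ in $u$, while $P_t$ is even in $u$. Steps 3 and 4 preserve this grading, and thus $\psi_j(-u,v)=(-1)^j\psi_j(u,v)$. We may therefore replace $\varsigma_j$ by its even or odd part in $u$.

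\emph{Step 5: the first symbol.} Take $g=1$ in Step 3. Then $U(0)=G_\ep+O(\ep^2)$, so $\psi_0=\E[e^{\lambda C}]$ and $\psi_1=\E[U_1(1,X_0)]$. By \eqref{A2}, the initial corrector is $V_2=\iv\rho(\rho-r)P_t1$. It satisfies $\cA_1V_2=-\iu\,\iv\rho\beta P_t1$. The first residual is $R=-\cA_3P_t1-\cA_1V_2$. Using \eqref{A3} and $\E[(\mathsf f-\rho)^2\mathsf f]=\kappa+\rho\beta$, we find
\[
(\partial_t-L_\lambda)U_1=\Big\{\Big(\frac{(\iu)^3}6+\iu\,\iv\Big)\kappa+\iu\,\cB\Big\}P_t1,\qquad U_1(0)=0.
\]
Since $P_{1-s}1(x)=\E[e^{\lambda\Gamma_s(x)}]$, Duhamel's formula and the Markov property give \eqref{sym1}.\qed

\subsection{Splitting}\label{s53}

We divide the first $5\lfloor n/5\rfloor$ steps into blocks of five. For the first block put
\[
Y=\Big(\xi_1,\xi_5,\sum_{i=1}^5\xi_i\Big),\qquad
\Theta=\Big(\sum_{i=1}^5(f_i-J_i),\ \sum_{i=1}^5f_i^2-\sum_{i=1}^4f_if_{i+1}\Big),
\]
and define $(Y_j,\Theta_j)$ in the same way for the $j$th block.

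\begin{lem}\label{lblock}
There are $\varpi\in(0,1)$, $a>0$, a probability measure $\nu$ and a continuous map $\mathsf m:\cK\to\R^2$ with the following property. For $x\in\cK$ and large $n$, the law of $(Y,\Theta)$ given $X_0=x$ dominates $\varpi$ times the product of $\nu$ and the uniform law on $\mathsf m(x)+[-a,a]^2$.
\end{lem}

\begin{proof}
For a path $\omega$ on $[0,5]$ write $w_i=\omega_i-\omega_{i-1}$. The vector $(Y,\Theta+(5\rho(x),0))$ has the law of $\Phi(\ep,x,\eta^{\ep,x})$, where $\Phi(\ep,x,\omega)$ has the components
\[
w_1,\quad w_5,\quad\sum_{i=1}^5w_i,\quad\sum_{i=1}^5f(w_i)-\int_0^5\big(\rho(x+\ep\omega_s)-\rho(x)\big)ds,\quad
\sum_{i=1}^5f(w_i)^2-\sum_{i=1}^4f(w_i)f(w_{i+1}).
\]
By (A2) there is $w'$ near $w_*$ such that $f(w')\neq f(w_*)$ and $f$ is $C^1$ near $w'$. Let $\omega^*$ be piecewise linear with increments $(w',w_*,-w_*,w_*,w_*)$, and put $e=\nabla f(w_*)\neq0$.

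At $\ep=0$ and $\omega=\omega^*$, the gradients of the last two components with respect to $(w_2,w_3,w_4)$ are
\[
(e,-e,e)\qquad\text{and}\qquad\big((f(w_*)-f(w'))e,\,0,\,0\big).
\]
The gradients of the coordinates of $\sum w_i$ span the vectors $(\ell,\ell,\ell)$, $\ell\in\R^d$. These $d+2$ gradients are linearly independent, as one sees by looking first at the positions of $w_3$ and $w_4$. The remaining components are $w_1$ and $w_5$ themselves. Hence the differential is onto, and Lemma \ref{ldoeb} applies.
\end{proof}

We now construct the sequence $(Y_j,\Theta_j)$ on an auxiliary space. Take i.i.d.\ coins with success probability $\varpi$, and independent variables $U_j=(U_j^1,U_j^2)$ which are uniform on $[-a,a]^2$. Call block $j$ \emph{successful} if its starting point $x$ lies in $\cK$ and its coin succeeds. In that case draw $Y_j$ from $\nu$ and set $\Theta_j=\mathsf m(x)+U_j$. Otherwise draw $(Y_j,\Theta_j)$ from the residual kernel if $x\in\cK$, and from the original kernel if $x\notin\cK$. Finally draw the remaining steps, up to step $n+1$.

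The starting points of the blocks are functions of $X_0$ and the $Y_j$. So are the products $f_{5j}f_{5j+1}$ linking two blocks. Let $\cG$ be generated by all the draws except the $U_j$. We obtain a copy of $(Z_n,F_n)$ of the form
\begin{equation}\label{split}
Z_n=Z'+\ep\sum_{j\text{ successful}}U_j^1,\qquad F_n=F'+\ep^2\sum_{j\text{ successful}}U_j^2.
\end{equation}
Here $Z'$, $F'$ and the set of successful blocks are $\cG$-measurable, and the $U_j$ are independent of $\cG$.

Let $N$ be the number of successful blocks. By \eqref{exit} and the binomial tail bound,
\[
\PP(N<\varpi k/2)\le e^{-ck}+K_q(k/n)^q\qquad(1\le k\le n/5).
\]
Hence $\PP(N<sn)\le K_qs^q$ for $n^{-1/2}\le s\le1$. The event $\Omega_n=\{N\ge\sqrt n\}$ thus satisfies
\begin{equation}\label{Nmom}
\PP(\Omega_n^c)=O(\ep^\infty),\qquad\E[(n/N)^q1_{\Omega_n}]\le K_q\quad\text{for all }q.
\end{equation}
By Bernoulli's inequality, for $N\ge2q$,
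\begin{equation}\label{sinc}
|t^{-1}\sin t|^N\le(1+t^2/3)^{-N/2}\le\big(1+Nt^2/(6q)\big)^{-q}.
\end{equation}
Conditioning on $\cG$ in \eqref{split} and using \eqref{Nmom}, we get for every $q$ and $n\ge n_q$
\begin{equation}\label{high}
\big|\E[e^{\iu Z_n+\iv F_n}1_{\Omega_n}]\big|\le K_q(1+u^2+\ep^2v^2)^{-q}.
\end{equation}

\subsection{Estimate of the characteristic function under (A3)}

The bound \eqref{high} says little when $|u|$ and $\ep|v|$ are small compared with $|v|$. In that range the decay has to come from the randomness of $C$. We assume (A3) in this subsection. By compactness, after decreasing $r_0$, there is $l\ge1$ with $\sum_{1\le|\alpha|\le l+1}|\partial^\alpha\beta|\ge c$ on $\cK$. Take a smooth $\chi$ with $1_{\cK_0}\le\chi\le1_\cK$, and put
\[
\beta_*=\chi|\nabla\beta|^2,\qquad A=\int_0^1\beta_*(X_s)\,ds.
\]
Lemma \ref{ldoeb}, applied to the linear map $\omega\mapsto(\omega_1,\int_0^1\omega_s\,ds)$, gives a cube $Q\subset\R^d$ such that
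\begin{equation}\label{doeb2}
\PP\Big(\Big(\eta^{s,x}_1,\int_0^1\eta^{s,x}_t\,dt\Big)\in\cdot\Big)\ge c\,\mathrm{Leb}|_{Q\times Q}\qquad\text{for }x\in\cK\text{ and small }s>0.
\end{equation}
The next lemma is an estimate of Kusuoka--Stroock type. We give a direct proof.

\begin{lem}\label{lA}
The variable $A^{-1}$ has moments of all orders.
\end{lem}

\begin{proof}
For $x\in\cK$ and $s\le1$, the Taylor polynomial of degree $l$ of $w\mapsto\nabla\beta(x+sw)$ has a coefficient of modulus at least $cs^l$. All norms on polynomials of degree at most $l$ are equivalent. So its $\mathbb L^2(Q)$-norm is at least $cs^l$ and is comparable to its supremum on $Q$. Its modulus therefore exceeds $cs^l$ on a subset of $Q$ of measure at least $c$. The Taylor remainder is $O(s^{l+1})$, so \eqref{doeb2} gives $\PP_x(|\nabla\beta(X_{s^2})|\ge cs^l)\ge c$ for small $s$.

Let $G=\max_{t\le1}\beta_*(X_t)$. The Markov property at the times $js^2$, $j\le1/s$, yields
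\[
\PP(G<c^2s^{2l})\le\PP(\theta\le s)+(1-c)^{\lfloor1/s\rfloor}.
\]
By \eqref{exit}, $G^{-1}$ has all moments. So does the $\frac13$-H\"older constant $H$ of $t\mapsto\beta_*(X_t)$ on $[0,1]$. Since $A\ge\frac G2\min\{\frac12,(G/2H)^3\}$, the claim follows.
\end{proof}

\begin{lem}\label{lmid}
For every $q$ we have $|\varphi_n(u,v)|\le K_q|v|^{-q}$ whenever $|v|\ge1$ and $|u|+\ep|v|\le|v|^{1/12}$.
\end{lem}

\begin{proof}
We may assume that $|v|$ is large. Since $n\ge|v|^{11/6}$, we can choose a multiple $\tau$ of $\De$ with $\frac12|v|^{-2/3}\le\tau\le|v|^{-2/3}$. Put $s_j=j(\tau+\De)$, and consider the intervals $I_j=[s_j,s_j+\tau]$ for all $j\ge0$ with $s_{j+1}\le1$. Consecutive intervals are separated by one step. Let $\cG'$ be generated by the values of $X$ outside the interiors of the $I_j$. Given $\cG'$, the restrictions of $X$ to the $I_j$ are independent, and the law of each depends only on its two endpoints.

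Write $uZ_n+vF_n=u\ep\sum(f_i-J_i)+v\De\sum(f_i^2-f_if_{i+1})$. No term involves two different intervals $I_j$. Let $S_j$ be the sum of the terms involving a step in $I_j$, and let $\alpha_j=|\E[e^{\ii S_j}|\cG']|$. The other terms are $\cG'$-measurable, so
\begin{equation}\label{prod}
|\varphi_n(u,v)|\le\E\prod_j\alpha_j\le\E\exp\Big(-\sum_j(1-\alpha_j)\Big).
\end{equation}
We compare $S_j$ with
\[
S_j^0=v\tau\beta(X_{s_j})+v\tau^{3/2}\nabla\beta(X_{s_j})\cdot\tau^{-3/2}\int_{I_j}(X_s-X_{s_j})\,ds.
\]
Lemma \ref{lmom} and Taylor's formula for $\beta$ give
\begin{equation}\label{SS}
\|S_j-S_j^0\|_q\le K\big((|u|+\ep|v|)\tau^{1/2}+|v|\De+|v|\tau^2\big)\le K|v|^{-1/4}.
\end{equation}
Here $|v|\De$ accounts for the product linking $I_j$ to the preceding step.

The variable $\alpha_j^0=|\E[e^{\ii S_j^0}|\cG']|$ is a function of $(X_{s_j},X_{s_j+\tau})$. Put $x=X_{s_j}$ and $k=v\tau^{3/2}\nabla\beta(x)$. With $\eta=\eta^{\sqrt\tau,x}$,
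\[
\E[\alpha_j^0|\cF_{s_j}]=\sup_{|g|\le1}\Big|\E\Big[g(\eta_1)\exp\Big(\ii k\cdot\int_0^1\eta_t\,dt\Big)\Big]\Big|.
\]
If $x\in\cK$, then $|k|$ is bounded and comparable to $|\nabla\beta(x)|$. By \eqref{doeb2}, the law of $(\eta_1,\int_0^1\eta_t\,dt)$ has a component of mass at least $c$ under which the two variables are independent and uniform on $Q$. So the supremum is at most $1-c|k|^2$. In all cases,
\[
\E[1-\alpha_j^0|\cF_{s_j}]\ge c\beta_*(X_{s_j}).
\]

We now collect the errors in $\mathbb L^q$. By Burkholder's inequality, $\tau\sum_j(\alpha_j^0-\E[\alpha_j^0|\cF_{s_j}])$ is $O(\tau^{1/2})$. The Riemann sum $(\tau+\De)\sum_j\beta_*(X_{s_j})$ equals $A+O(\tau^{1/2})$. By \eqref{SS}, $\tau\sum_j|\alpha_j-\alpha_j^0|$ is $O(|v|^{-1/4})$. Therefore
\[
\tau\sum_j(1-\alpha_j)\ge cA-R,\qquad\|R\|_q\le K_q|v|^{-1/4}\quad\text{for all }q.
\]
Together with \eqref{prod} this gives
\[
|\varphi_n(u,v)|\le\PP(cA\le2|v|^{-1/5})+\PP(|R|\ge|v|^{-1/5})+\exp(-|v|^{2/3-1/5}).
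\]
By Lemma \ref{lA} and Markov's inequality, each term decays faster than any power of $|v|$.
\end{proof}

\subsection{Proofs of Theorems \ref{tjoint} and \ref{tstud}}

\begin{proof}[Proof of Theorem \ref{tjoint}]
Let $\mu_n=\PP((Z_n,F_n)\in\cdot\,,\ \Omega_n)$. By \eqref{moms} and \eqref{Nmom}, $\mu_n$ has bounded moments. It differs from the law of $(Z_n,F_n)$ by $O(\ep^\infty)$ in every polynomially weighted total variation norm. In particular, the expansion of Proposition \ref{pweak} holds for $\hat\mu_n$. The functions $\psi_j$ are tame.

For (i) we apply Lemma \ref{ltrans} to the first marginal of $\mu_n$, using \eqref{high} with $v=0$.

For (ii) we need $|\hat\mu_n(u,v)|\le K_q(1+|u|+|v|)^{-q}$ for all $q$ and $n\ge n_q$. If $|v|\le1$ or $|u|+\ep|v|\ge|v|^{1/12}$, this follows from \eqref{high}. Otherwise $|u|\le|v|\le\ep^{-12/11}$. Then $|\hat\mu_n|\le|\varphi_n|+\PP(\Omega_n^c)\le K_q|v|^{-q}$, by Lemma \ref{lmid} and \eqref{Nmom}. Lemma \ref{ltrans} completes the proof.
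\end{proof}

\begin{proof}[Proof of Theorem \ref{tstud}]
Let $\Omega_n'=\Omega_n\cap\{F_n\ge\ep\}$ and $\mu_n=\PP(T_n\in\cdot\,,\ \Omega_n')$. By \eqref{moms} and \eqref{Nmom}, $\PP(\Omega_n')=1-O(\ep^\infty)$. We check the three conditions of Lemma \ref{ltrans}. The moments of $\mu_n$ are bounded, since
\[
\E[F_n^{-q}1_{\Omega_n'}]\le\E[(2/C)^q]+\ep^{-q}\PP(F_n<C/2).
\]

For the decay, condition in \eqref{split} on $\cG$ and all the $U_j^2$. This fixes $F_n$ and leaves the $U_j^1$ independent and uniform. By \eqref{sinc}, \eqref{moms} and \eqref{Nmom}, for $n\ge n_q$,
\[
|\hat\mu_n(u)|\le\E\Big[\Big(1+\frac{c_qNu^2}{nF_n}\Big)^{-q}1_{\Omega_n'}\Big]\le K_q(1+u^2)^{-q}.
\]

It remains to expand $\hat\mu_n$. Fix $m$. By Proposition \ref{pweak} and Fourier inversion, for $h\in C_c^\infty(\R^2)$,
\begin{equation}\label{smooth}
\Big|\E[h(Z_n,F_n)]-\sum_{j\le m}\ep^j\E[\varsigma_j(\partial_z,\partial_y)h(\sqrt C\zeta,C)]\Big|\le K\ep^{m+1}\sum_{|\alpha|\le K}\int|\partial^\alpha h|.
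\end{equation}
Let $h_u(z,y)=e^{\iu z/\sqrt y}$ and $R=\ep^{-\delta}$. Let $\chi_R$ be a smooth cutoff which equals one on $[-R,R]\times[1/R,R]$ and vanishes outside $[-2R,2R]\times[1/(2R),2R]$, with derivatives bounded by powers of $R$. For $h=h_u\chi_R$, the right side of \eqref{smooth} is at most $K'\ep^{m+1}((1+|u|)R)^{K'}$, where $K'$ does not depend on $\delta$. Choose $\delta=1/(2K')$.

By \eqref{moms}, the points $(Z_n,F_n)$ and $(\sqrt C\zeta,C)$ lie in the smaller rectangle with probability $1-O(\ep^\infty)$. Removing the cutoff from all terms therefore costs $O(\ep^\infty)(1+|u|)^K$. We obtain
\[
\Big|\hat\mu_n(u)-\sum_{j\le m}\ep^j\tilde\psi_j(u)\Big|\le K\ep^{m+1/2}(1+|u|)^K,\qquad
\tilde\psi_j(u)=\E[\varsigma_j(\partial_z,\partial_y)h_u(\sqrt C\zeta,C)].
\]
Now $\partial_z^k\partial_y^lh_u(\sqrt C\zeta,C)$ equals $(\iu)^kC^{-k/2-l}e^{\iu\zeta}$ times a real polynomial in $\iu\zeta$. Moreover, $\E[(\iu\zeta)^ie^{\iu\zeta}]=u^i\partial_u^ie^{-u^2/2}$ is an even real polynomial times $e^{-u^2/2}$. Hence $\tilde\psi_j$ is $e^{-u^2/2}$ times a real polynomial in $\iu$ with the parity of $j$. It is thus the Fourier transform of $\pi_j\phi$, with $\pi_j$ as claimed, and Lemma \ref{ltrans} gives the expansion.

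To compute $\pi_1$, rewrite \eqref{sym1} as
\[
\varsigma_1=\iu\big(B_0+\lambda(B_1+B_3)+\lambda^2B_2\big)-\tfrac13(\iu)^3B_3.
\]
The symbol $\lambda$ corresponds to $\partial_y+\frac12\partial_z^2$, and $\E[(\partial_y+\frac12\partial_z^2)h(\sqrt y\zeta,y)]=\frac d{dy}\E[h(\sqrt y\zeta,y)]$. For $h=g(z/\sqrt y)$, the symbol $\iu\lambda^k$ therefore contributes $\frac{d^k}{dy^k}y^{-1/2}\,\E[g'(\zeta)]$, and $(\iu)^3$ contributes $y^{-3/2}\E[g'''(\zeta)]$, both at $y=C$. Gaussian integration by parts gives \eqref{pi1}.
\end{proof}

\subsection{Proof of (\ref{Bpower})}\label{s56}

The value $\cB g(x)$ depends only on the coefficients near $x$. So we may assume that they are bounded and that $\sigma\ge c$. The process $\Lambda(X)$, with $\Lambda'=1/\sigma$, has unit diffusion coefficient and drift $\mu=b/\sigma-\sigma'/2$. A dot denotes the derivative $\sigma\,d/dx$ in the new variable. By Girsanov's formula, $w=\ep^{-1}(\Lambda(X_{\ep^2})-\Lambda(x))$ has the density
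\[
\phi(w)\Big\{1+\ep\mu w+\frac{\ep^2}2(\mu^2+\dot\mu)(w^2-1)+O\big(\ep^3e^{K|w|}\big)\Big\}.
\]
Taylor's formula for $\Lambda^{-1}$ gives, with $k=(\sigma\sigma')'$,
\[
|\xi|^p=\sigma^p|w|^p\Big\{1+\frac{\ep p}2\sigma'w+\ep^2w^2\Big(\frac{pk}6+\frac{p(p-1)}8\sigma'^2\Big)+O\big(\ep^3(1+|w|)^K\big)\Big\}.
\]
Since $m_{p+2}=(p+1)m_p$, the coefficient of $\ep^2$ in $\E[|\xi|^pg(x+\ep\xi)]$ is $\rho$ times
\[
\frac{p+1}2\ddot g+(p+1)\Big(\mu+\frac p2\sigma'\Big)\dot g
+\Big[\frac p2(\mu^2+\dot\mu)+(p+1)\Big(\frac p2\sigma'\mu+\frac{pk}6+\frac{p(p-1)}8\sigma'^2\Big)\Big]g.
\]
The coefficient of $\ep^2$ in $\E[Jg(x+\ep\xi)]$ is $\frac12(L(\rho g)+\rho Lg)$. We subtract it, using $Lg=\frac12\ddot g+\mu\dot g$, $\dot\rho=p\sigma'\rho$ and $\ddot\rho=(pk+p(p-1)\sigma'^2)\rho$. Inserting $\mu$ and $k$ gives \eqref{Bpower}.\qed

\section{Appendix}

The first lemma is a Doeblin condition for functionals of the rescaled path \eqref{eta}. We equip $C_0=\{\omega\in C([0,5];\R^d):\omega_0=0\}$ with the supremum norm.

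\begin{lem}\label{ldoeb}
Let $\Phi:[0,1]\times\cK\times C_0\to\R^k$ be Borel, and let $\omega^*\in C_0$ be piecewise linear. Assume that near $\{0\}\times\cK\times\{\omega^*\}$ the map $\Phi$ is Fr\'echet differentiable in $\omega$, with $\Phi$ and $D_\omega\Phi$ jointly continuous. Assume also that $\Phi_0=\Phi(0,x,\cdot)$ does not depend on $x$ and that $D\Phi_0(\omega^*)$ is onto. Then there are $c,\ep_0>0$ and a cube $Q$ such that
\[
\PP\big(\Phi(\ep,x,\eta^{\ep,x})\in\cdot\big)\ge c\,\mathrm{Leb}|_Q\qquad\text{for }x\in\cK,\ 0\le\ep\le\ep_0.
\]
\end{lem}

\begin{proof}
Piecewise linear paths are dense in $C_0$. So there are such paths $\omega^1,\dots,\omega^k$ which $D\Phi_0(\omega^*)$ maps to the standard basis of $\R^k$. For $a\in\R^k$ with $|a|\le1$, put $h_a=\sigma(x)^{-1}(\omega^*+\sum_ja_j\omega^j)$. Let $\eta^a$ solve \eqref{eta} with $W+h_a$ in place of $W$. For $\ep=0$ the solution is $\bar\eta^a=\sigma(x)W+\omega^*+\sum_ja_j\omega^j$.

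By the inequalities of Burkholder and Gronwall, $\eta^a-\bar\eta^a$ and its derivatives in $a$ up to order two are $O(\ep)$ in every $\mathbb L^q(\Omega;C_0)$, uniformly in $a$ and $x\in\cK$. By Sobolev's inequality, the $C^1$-norm $E$ of $a\mapsto\eta^a-\bar\eta^a$ is $O(\ep)$ in $\mathbb L^1$. For every $\delta>0$, the event $\Omega_0=\{\|W\|_\infty\le\delta,\ E\le\delta\}$ therefore has probability at least $\frac12\PP(\|W\|_\infty\le\delta)>0$ once $\ep$ is small.

Put $\Lambda(a)=\Phi(\ep,x,\eta^a)$. Choose first $\delta_1$, then $\delta$, then $\ep_0$ small enough. By continuity and compactness of $\cK$, on $\Omega_0$ we have
\[
\|D\Lambda(a)-I\|\le\tfrac12\quad(|a|\le\delta_1),\qquad|\Lambda(0)-\Phi_0(\omega^*)|\le\delta_1/4.
\]
Then the image of $\{|a|\le\delta_1\}$ under $\Lambda$ contains the ball of radius $\delta_1/4$ about $\Phi_0(\omega^*)$, and the Jacobian of $\Lambda$ is at most $(3/2)^k$. Let $Q$ be a cube in that ball.

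The derivative $\dot h_a$ is a step function, so $\int\dot h_a\,dW$ is bounded on $\Omega_0$. For a Borel set $B\subset Q$, the Cameron--Martin formula gives
\[
\PP\big(\Phi(\ep,x,\eta^{\ep,x})\in B\big)=\E\big[1_B(\Lambda(a))\,e^{-\int\dot h_adW-\frac12\int|\dot h_a|^2dt}\big]\ge c\,\E[1_{\Omega_0}1_B(\Lambda(a))].
\]
Integrating over $|a|\le\delta_1$ and changing variables proves the claim.
\end{proof}

The second lemma turns an expansion of the Fourier transform into an expansion in total variation. Polynomial losses are harmless here because all orders are available.

\begin{lem}\label{ltrans}
Let $\mu_n$ be finite measures on $\R^k$, let $\psi_j$ be tame functions, and let $\ep=n^{-1/2}$. Assume that

(a) $\sup_n\int(1+|z|)^q\mu_n(dz)<\infty$ for all $q$;

(b) for all $q$ there are $K_q,n_q$ with $|\hat\mu_n(w)|\le K_q(1+|w|)^{-q}$ for $n\ge n_q$;

(c) for all $m$ there is $K$ with $|\hat\mu_n(w)-\sum_{j\le m}\ep^j\psi_j(w)|\le K\ep^{m+1/2}(1+|w|)^K$ for large $n$.

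\noindent
Then each $\psi_j$ is the Fourier transform of a Schwartz function $p_j$, and for all $m$ and $\gamma$
\[
\int(1+|z|)^\gamma\,\Big|\mu_n(dz)-\sum_{j\le m}\ep^jp_j(z)\,dz\Big|=O(\ep^{m+1}).
\]
\end{lem}

\begin{proof}
We show by induction that $\psi_m$ decays faster than any power. By (c),
\[
|\psi_m(w)|\le\ep^{-m}\Big(|\hat\mu_n(w)|+\sum_{j<m}|\psi_j(w)|\Big)+K\ep^{1/2}(1+|w|)^K.
\]
Given $q$ and a large $|w|$, choose $n$ with $\ep$ comparable to $|w|^{-2(K+q)}$. The last term is then $O(|w|^{-q})$. So is the first, by (b) and the induction hypothesis. The derivatives of $\psi_m$ grow at most polynomially, so the Landau--Kolmogorov inequality on unit balls shows that they also decay rapidly. Thus $\psi_m$ is a Schwartz function.

Put $M=4(m+1)$. For large $n$, the measure $\mu_n-\sum_{j\le M}\ep^jp_j\,dz$ has a density $d_n$, by (b). Its Fourier transform is bounded both by $K\ep^M(1+|w|)^K$ and by $K_q(1+|w|)^{-q}$. Taking the geometric mean with $q$ large and inverting gives $\|d_n\|_\infty\le K\ep^{M/2}$. By the Cauchy--Schwarz inequality and (a),
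\[
\int(1+|z|)^\gamma|d_n|\le K\|d_n\|_\infty^{1/2}\Big(\int(1+|z|)^{2\gamma+k+1}|d_n|\Big)^{1/2}\le K\ep^{m+1}.
\]
The terms with $m<j\le M$ contribute $O(\ep^{m+1})$.
\end{proof}

\end{document}
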